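\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\DeclareMathOperator{\Aut}{Aut}

\title{Colored graphs as boundaries:\\[1ex]
\large A short proof of the bijection with stacked maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In two dimensions, discrete gravity is a sum over combinatorial maps. In
dimension $D$ one may sum over colored triangulations, whose curvature is
carried by the bicolored cycles of a dual graph. The main result of Lionni's
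thesis is a bijection between such graphs and stacked maps, under which
bicolored cycles become faces. We prove it by a single construction. Thicken
each colored vertex of a stacked map into a polygon, and glue the polygons where
their edges meet. The unglued sides form the colored graph. The polygons can be
put back on the graph in only one way, and those of two given colors make up a
surface whose boundary is the bicolored subgraph. No graph is contracted and no
face has to be traced. The argument treats boundaries, twisted and untwisted
submaps, and arbitrary building blocks together, and it extends to
non-orientable spaces.
\end{abstract}

\section*{List of symbols}

\begin{tabular}{rcl}
$(G,\Om)$ &:& A colored graph with a pairing (Defs.~\ref{def:graph} and \ref{def:pairing}).\\
$\Ga$ &:& A stacked map (Def.~\ref{def:stacked}).\\
$G^I$, $\Ga^I$ &:& Their restrictions to the colors in $I$.\\
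$\Sigma(M)$ &:& The ribbon surface of a map $M$ (Def.~\ref{def:map}).\\
$\Theta_\eps$ &:& The bijection from stacked maps to paired graphs (Subsec.~\ref{sub:bij}).
\end{tabular}

\section*{Introduction}

Discrete approaches to Euclidean quantum gravity trade the integral over metrics
for a sum over spaces made of equilateral simplices. In dimension $D$, the
curvature then sits on the $(D-2)$-simplices \cite{Regge}: one which is
surrounded by $m$ simplices of dimension $D$ has deficit angle
$2\pi-m\arccos(1/D)$. For $D=2$ the spaces are combinatorial maps, about which a
great deal is known. For larger $D$, it is useful to have an encoding by maps
which remembers the numbers $m$.

Colored triangulations have such an encoding. They are dual to edge-colored
graphs \cite{FGG}, and the numbers $m$ are the lengths of the bicolored cycles.
Bonzom, Lionni and Rivasseau \cite{BLR} found a bijection which turns these
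cycles into faces of maps, for spaces glued from prescribed building blocks; see
also \cite{Sigma,HDR}. Its general form, with \emph{stacked maps}, is the main
result of Lionni's thesis \cite[Sec.~2.3]{Thesis}. It is stated there in three
versions: for a graph with any pairing of its vertices (Thm.~2.3.1), for the
pairing given by a color (Thm.~2.3.2), and for prescribed building blocks
(Thm.~2.3.3). We prove all three from the definitions.

\medskip

The earlier proofs transform the graph in stages, and then check what has become
of the bicolored cycles. In \cite{BLR}, each block is first realized as the
boundary graph of an auxiliary map. In \cite{Octa}, which treats octahedra, the
cycles are followed by means of labels and permutations, and the relabelings are
then factored out. In \cite{Thesis}, the graph is completed, oriented and
contracted to an Eulerian graph, whose directed cycles are replaced by stars.
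These steps are inverted, the faces are traced through twisted edges, and the
argument is taken up again with one color reversed to obtain the third version.
The shortest account we know is that of Fusy, Lionni and Tanasa
\cite[Sec.~2.1]{FLT}. It uses the same contraction and stars, covers the second
version without boundary, and does not need the statement about faces.

In the proof below the graph is never transformed. It is already present in the
thickened stacked map, as the union of the corners. The statement about faces
then says only that the boundary of a surface glued from polygons consists of
the unglued sides.

\medskip

The bijection itself is that of \cite{BLR,Thesis}, and the device we use is
classical for surfaces. Describing a map or a hypermap by the sides of its
thickened cells goes back to Walsh \cite{Walsh}, Lins \cite{Lins} and Vince
\cite{Vince}; see Chmutov and Vignes-Tourneret \cite[Sec.~1.4]{CVT}, who also
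describe the cell complex obtained by filling bicolored cycles. With two colors
and no boundary, Theorem~\ref{thm:main} amounts to that description. Our
contribution is to apply it to all the layers of a stacked map on one common set
of segments, which makes the intermediate stages unnecessary. No result from
these works is used.

\begin{itemize}[label=$-$]
\item Section~\ref{sec:defs} contains the definitions of maps, colored graphs
and pairings.
\item In Section~\ref{sec:bij}, the bijection is constructed and proved in
Subsection~\ref{sub:bij}. It is specialized to prescribed blocks in
Subsection~\ref{sub:bubbles}, and extended to non-orientable spaces in
Subsection~\ref{sub:LO}.
\item Section~\ref{sec:summary} compares the steps with those of \cite{Thesis}.
\end{itemize}

\section{Maps and edge-colored graphs}
\label{sec:defs}

Graphs are finite, may have multiple edges, and need not be connected.
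Isomorphisms preserve all the structure that an object has been given.

\subsection{Combinatorial maps}

\begin{definition}[Map, faces]
\label{def:map}
A map $M$ is a graph with a cyclic order of the half-edges at each vertex. Some
edges may be declared twisted. A corner is the gap between a half-edge and the
next one. The ribbon surface $\Sigma(M)$ has an oriented disc for each vertex
and a band for each edge, attached in the given cyclic orders. The orientations
of the discs agree across a band exactly when the edge is not twisted. The faces
of $M$ are the components of $\partial\Sigma(M)$.
\end{definition}

This is the usual notion of face \cite{EMM}. If some corners are marked, a face
with no marked corner is \emph{unbroken}. Removing the marked corners cuts the
other faces into arcs, the \emph{broken faces}.

\subsection{Edge-colored graphs}

We fix a finite non-empty set $C$ of colors, by default $C=\{0,\dots,D\}$.

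\begin{definition}[Colored graph]
\label{def:graph}
A colored graph $G$ has black and white vertices. Each edge joins a black vertex
to a white one and has a color in $C$, and each vertex meets at most one edge of
each color. For $I\subset C$, the graph $G^I$ has all the vertices of $G$ and
the edges with colors in $I$.
\end{definition}

For $i\neq j$, the components of $G^{ij}$ are the \emph{color-$ij$ cycles} and
the \emph{color-$ij$ paths}. In the dual triangulation, vertices become
$D$-simplices, and a bicolored cycle of length $m$ becomes an inner
$(D-2)$-simplex surrounded by $m$ of them. A color missing at a vertex is an
unglued facet. In \cite[Sec.~2.3]{Thesis} only the color $0$ may be missing. The
vertices which miss it and the color-$0i$ paths are then the vertices and the
color-$i$ edges of the \emph{boundary graph}.

\subsection{Bubbles and pairings}

A \emph{bubble} is a connected colored graph with colors $1,\dots,D$, none of
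which is missing at any vertex. Bubbles encode the building blocks.

\begin{definition}[Paired graph]
\label{def:pairing}
A pairing $\Om$ of a colored graph $G$ groups its vertices into disjoint pairs,
each with one white and one black vertex. We draw each pair as an uncolored
segment directed from white to black, called a rung. The components of the
paired graph $(G,\Om)$ are those of $G\cup\Om$.
\end{definition}

\section{Bijection between colored graphs and stacked maps}
\label{sec:bij}

\subsection*{Stacked maps}

\begin{definition}[Stacked map]
\label{def:stacked}
A stacked map $\Ga$ is a graph without isolated vertices, whose vertices are
either squares or have a color in $C$. Each edge joins a square to a colored
vertex, whose color it takes, and each square meets exactly one edge of each
color. Each colored vertex has a cyclic order of its edges and at most one
marked corner. For $\emptyset\neq I\subset C$, the stacked map $\Ga^I$ consists
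of the squares and of the vertices and edges with colors in $I$.
\end{definition}

\subsection*{Bicolored submaps}

For $i<j$, the squares have valency two in $\Ga^{ij}$, which is therefore a map.
Twisting all its color-$i$ edges gives the \emph{twisted submap}
$\Ga_\wr^{ij}$. The \emph{length} of a face, broken or not, is its number of
corners at colored vertices. To handle both kinds of submaps together, we fix a
sign $\eps_i=\pm$ for each color and set
\[
\Ga^{ij}_\eps=
\begin{cases}
\Ga^{ij} & \text{if }\eps_i\neq\eps_j,\\
\Ga_\wr^{ij} & \text{if }\eps_i=\eps_j.
\end{cases}
\]

\subsection{The bijection}
\label{sub:bij}

Let $\Ga$ be a stacked map. Thicken each colored vertex of valency $k$, together
with its edges, into an oriented $2k$-gon of the same color. Its sides are
alternately \emph{ends}, one at the tip of each edge, and \emph{corners}, one
for each corner of the vertex. Replace each square by a rung, and glue each end
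of color $i$ onto the rung of its square. The direction of the end, given by its
polygon, is matched with that of the rung if $\eps_i=+$, and is opposite to it
if $\eps_i=-$.

The resulting complex $X$ is just another drawing of $\Ga$: the squares are the
rungs, the colored vertices are the polygons, and the cyclic orders are their
orientations. We define
\[
\Theta_\eps(\Ga)=(G,\Om),\qquad
\left\{
\begin{array}{l}
\text{vertices of $G$}=\text{endpoints of the rungs},\\
\text{edges of $G$}=\text{unmarked corners},\\
\Om=\text{rungs}.
\end{array}
\right.
\]
This is a paired graph. Indeed, each rung receives one end of each color, so the
polygons of one color are disjoint and each vertex lies on exactly one corner of
each color. The rungs of a polygon all point the same way around it, so each
corner joins a black vertex to a white one.

\begin{theorem}
\label{thm:main}
For every $\eps$, the map $\Theta_\eps$ is a bijection from stacked maps to
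paired graphs. If $\Theta_\eps(\Ga)=(G,\Om)$ and $i<j$, then
\begin{equation}
\label{eq:main}
G^{ij}=\partial\Sigma\bigl(\Ga^{ij}_\eps\bigr)\setminus
\{\text{interiors of the marked corners}\}.
\end{equation}
Thus the color-$ij$ cycles of $G$ are the unbroken faces of $\Ga^{ij}_\eps$, and
the color-$ij$ paths are its broken faces, with the same lengths.
\end{theorem}

\begin{proof}
Given $(G,\Om)$, we show that the polygons of each color $i$ can be put back in
exactly one way. They must be disjoint, and their rungs and unmarked corners
must make up $G^i\cup\Om$. The boundary of a polygon remains connected when one
side is removed, so there must be one polygon for each component of
$G^i\cup\Om$. Every vertex meets one rung and at most one color-$i$ edge. A
component is therefore an alternating cycle, or an alternating path with a rung
at each extremity. A cycle determines one unmarked polygon, and a path
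determines one polygon whose last side is marked. Black and white vertices
alternate along the component, so its rungs all point the same way, and exactly
one orientation of the polygon agrees with $\eps_i$. Hence $(G,\Om)$ has exactly
one preimage.

Now cut $\Sigma(\Ga^{ij}_\eps)$ across each square. The pieces are the polygons
of colors $i$ and $j$. The two polygons along a cut give it opposite directions
if there is no twist between them, and the same direction if there is one. By
the definition of $\Ga^{ij}_\eps$, this is how they are glued in $X$. So
$\Sigma(\Ga^{ij}_\eps)$ is the union of these polygons in $X$. A rung lies on
two of them and a corner on only one, so the boundary is the union of the
corners of colors $i$ and $j$. This is \eqref{eq:main}.
\end{proof}

The construction involves no choice. It holds on any fixed set of squares and
commutes with renaming them. It is therefore a bijection for labeled objects and
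for isomorphism classes alike, and it preserves automorphism groups.

When all the signs are $+$, we write $\Psi=\Theta_\eps^{-1}$. A corner leading
from a square $s$ to a square $s'$ is then an edge from the black vertex of $s$
to the white vertex of $s'$, as in \cite{Thesis}, and all the submaps are
twisted. This proves \cite[Thm.~2.3.1]{Thesis}. The marked edges with which a
graph with boundary is completed there are our marked corners.

\medskip

\noindent\emph{Example.} Take three squares $a,b,c$, one vertex of color $0$ and
one of color $1$, both with cyclic order $(abc)$. There are two hexagons. For
$\eps=(+,+)$, both have corners $a^\bullet b^\circ$, $b^\bullet c^\circ$,
$c^\bullet a^\circ$. These form three cycles of length two, the faces of the
planar map $\Ga_\wr^{01}$. For $\eps=(-,+)$, the color-$0$ corners are
$a^\circ b^\bullet$, $b^\circ c^\bullet$, $c^\circ a^\bullet$. There is now one
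cycle of length six, the only face of the toroidal map $\Ga^{01}$.

\subsection*{Connectedness}

\begin{coroll}
\label{cor:comp}
For $\emptyset\neq I\subset C$, the bijection for the colors in $I$ sends the
components of $\Ga^I$ to the components of $(G^I,\Om)$.
\end{coroll}

\begin{proof}
The colors are glued independently, so $\Ga^I$ is sent to $(G^I,\Om)$. Two
squares have the same color-$i$ neighbor exactly when their rungs lie in the
same component of $G^i\cup\Om$. So the components correspond.
\end{proof}

\subsection*{Pairing induced by a color}

\begin{coroll}
\label{cor:color}
Let $|C|\ge2$ and $c\in C$. Connected colored graphs in which $c$ is nowhere
missing are in bijection with connected stacked maps with colors
$C\setminus\{c\}$. The color-$ci$ cycles and paths become the unmarked and
marked vertices of color $i$, respectively. The other bicolored cycles become
the unbroken faces of the twisted submaps.
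\end{coroll}

\begin{proof}
Regard the color-$c$ edges as rungs, apply $\Psi$, and use
Corollary~\ref{cor:comp}.
\end{proof}

When only the color $0$ may be missing, this is \cite[Thm.~2.3.2]{Thesis}.

\subsection{Bubble-restricted gluings}
\label{sub:bubbles}

Let $\bB$ be any set of pairwise non-isomorphic bubbles, with a pairing $\Om_B$
for each $B\in\bB$. A \emph{gluing} is a connected colored graph obtained by
adding color-$0$ edges to disjoint copies of these bubbles, each copy carrying
its pairing. Let $\bG^q(\bB,\Om_\bB)$ be the set of gluings in which exactly $q$
white vertices miss the color $0$. Let $\bS^q(\bB,\Om_\bB)$ be the set of
connected stacked maps $\Ga$ with $q$ marked corners, all of color $0$, such
that each component of $\Ga^{\{1,\dots,D\}}$ is isomorphic to some
$\Psi(B,\Om_B)$. The next statement is \cite[Thm.~2.3.3]{Thesis}.

\begin{theorem}
\label{thm:bubbles}
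For $\eps=(-,+,\dots,+)$ and every $q\ge0$, the map $\Theta_\eps^{-1}$ restricts
to a bijection
\[
\Psi_0:\bG^q(\bB,\Om_\bB)\longrightarrow\bS^q(\bB,\Om_\bB).
\]
It sends the copies of $B$ to the copies of $\Psi(B,\Om_B)$. It sends the
color-$0i$ cycles to the unbroken faces of the untwisted map $\Ga^{0i}$,
preserving lengths, and the color-$i$ edges of the boundary graph to its broken
faces.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:comp} with $I=\{1,\dots,D\}$, a component of $(G^I,\Om)$
is a copy of $(B,\Om_B)$ exactly when the matching component of $\Ga^I$ is a
copy of $\Psi(B,\Om_B)$. If all components are of this kind, each rung lies
within a bubble. Then $G$ is connected if and only if $G\cup\Om$ is, that is, if
and only if $\Ga$ is. The white vertices which miss the color $0$ are the white
endpoints of the marked corners, so the values of $q$ agree. The rest is
\eqref{eq:main}, since $\eps_0\neq\eps_i$.
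\end{proof}

\subsection*{Symmetric bubbles}

In \cite{Thesis} the pairing is also fixed on every copy, but it is left out of
the notation $\bG^q(\bB)$. This is harmless if each copy comes with its
identification with $B$. The following proposition, which is not needed above,
shows when the pairings can be forgotten for unlabeled graphs. In all other
cases they have to be kept for the theorem to be true.

\begin{prop}
If each $\Om_B$ is invariant under $\Aut(B)$, Theorem~\ref{thm:bubbles} holds
for isomorphism classes of graphs without pairings. If some $\Om_B$ is not
invariant, then for $q=0$ there are more stacked maps than such classes made of
a single copy of $B$.
\end{prop}

\begin{proof}
In the first case, all the isomorphisms from $B$ to a copy transport $\Om_B$ to
the same pairing, so the graph determines $\Om$. In the second case, let
$H\subsetneq\Aut(B)$ be the stabilizer of $\Om_B$. The color-$0$ edges of a
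one-bubble gluing with $q=0$ form an arbitrary pairing of $B$. The graphs are
the $\Aut(B)$-orbits of pairings, while by Theorem~\ref{thm:bubbles} the maps
are the $H$-orbits. The second partition is strictly finer, because $\{\Om_B\}$
is an orbit of $H$ and not of $\Aut(B)$.
\end{proof}

This breaking of symmetry is noted for the bubble $K_{3,3}$ in
\cite[Sec.~3.1.2]{Thesis}.

\subsection{Locally orientable gluings}
\label{sub:LO}

Non-orientable spaces are dual to non-bipartite graphs, to which $\Psi$ is not
extended in \cite{Thesis}. Signs on the edges were used for this purpose in
\cite[Sec.~2.2]{FLT}, in the setting of Corollary~\ref{cor:color}. With the same
signs, our proof gives the general case, faces included.

A \emph{general paired graph} is a loopless graph with at most one edge of each
color at each vertex, and with any partition of its vertices into pairs. A
\emph{signed stacked map} has a sign on each edge. A \emph{switch} at a vertex
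changes the signs of its edges. At a colored vertex it also reverses the cyclic
order, a corner $(e,f)$ becoming $(f,e)$ and keeping its mark. Define $\Theta$
as before, gluing each end according to the sign of its own edge, and then
forgetting black and white.

\begin{theorem}
The map $\Theta$ is a bijection from signed stacked maps up to switches to
general paired graphs. Equation \eqref{eq:main} holds for the map $\Ga^{ij}$
with one twist at each square whose two edges have the same sign.
\end{theorem}

\begin{proof}
The ends of a polygon are glued to distinct rungs, so no corner is a loop. In
the proof of Theorem~\ref{thm:main}, black and white served only to direct the
rungs and to orient the polygons. The unoriented polygons are still forced. A
preimage is thus a choice of a direction for each rung and of an orientation for
each polygon, the signs recording where they agree. Changing one choice is a
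switch. The proof of \eqref{eq:main} applies at each square as before.
\end{proof}

\section{Summary and outlooks}
\label{sec:summary}

The table shows what becomes of each step of the proof in
\cite[Sec.~2.3]{Thesis}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{6.7cm}|p{6.7cm}|}
\hline
\textbf{In \cite{Thesis}} & \textbf{Here}\\
\hline
Contraction to a directed Eulerian graph & Not needed\\
\hline
Completion of the boundary, replacement of cycles by stars, and the inverses of
these steps & One polygon for each component of $G^i\cup\Om$\\
\hline
Encoding by darts and permutations & Not needed\\
\hline
Tracing of bicolored cycles through twisted edges & The boundary consists of the
unglued sides\\
\hline
Second argument with the color $0$ reversed & The case $\eps_0=-$\\
\hline
\end{tabular}
\end{center}

Since \eqref{eq:main} is an equality of graphs, it keeps the length of every
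bicolored cycle, and hence every deficit angle. It does not say which gluings of
a given bubble have the most faces. That question, studied in
\cite[Ch.~3]{Thesis}, is a separate one and is not addressed here.

\end{document}
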